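\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\aA}{a_{\mathrm{Ai}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Total positivity of fractional partitions and the zeros of D'Arcais polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Log-concavity of the fractional partition function $p_\alpha(n)$ is a statement about the $2\times2$ minors of a Toeplitz matrix. Bringmann, Kane, Rolen, and Tripp estimated these minors at indices beyond $2\alpha^{11}$. We treat minors of all orders at all indices. Outside a bounded set of pairs $(\alpha,r)$, we prove that all minors of order at most $r$ are non-negative if and only if $\alpha$ is at least the largest real zero of the $r$-th coefficient of $\prod_{n\ge1}(1-q^n)^\alpha$. We also give an asymptotic formula for minors of fixed order that is uniform in $\alpha$. It shows that the exponent $11$ can be replaced by $3$, and by no smaller number.
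\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Since the work of Hardy and Ramanujan \cite{HR}, asymptotic formulas have been the main source of inequalities between partition numbers. For example, Nicolas \cite{N} and DeSalvo and Pak \cite{DP} used them to show that $p(n)^2\ge p(n-1)p(n+1)$ for $n>25$. This paper concerns the \emph{fractional partition function}, defined for real $\alpha$ by
\[
\sum_{n\in\mathbb Z}p_\alpha(n)q^n:=\prod_{n\ge1}(1-q^n)^{-\alpha}.
\]
For $\alpha\in\N$ it counts partitions in $\alpha$ colors. As a function of $\alpha$, it is the $n$-th \emph{D'Arcais polynomial}.

Chern, Fu, and Tang \cite{CFT} conjectured that $p_\alpha(n-1)p_\alpha(\ell+1)\ge p_\alpha(n)p_\alpha(\ell)$ for $n>\ell\ge1$ and integers $\alpha\ge2$, with one exception. Heim and Neuhauser \cite{HN1} proposed a version for real $\alpha$. Let $n>\ell+1$, put $N:=n-1-\frac\alpha{24}$ and $L:=\ell-\frac\alpha{24}$, and set
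\[
\mathcal M:=\pi\left(\frac\alpha{24}\right)^{\frac\alpha2+1}(NL)^{-\frac{\alpha+5}4}e^{\pi\sqrt{\frac{2\alpha}3}(\sqrt N+\sqrt L)}\left(\sqrt N-\sqrt L\right).
\]
The main theorem of Bringmann, Kane, Rolen, and Tripp \cite[Theorem 1.2]{BKRT} states that
\begin{equation}\label{BKRT}
\left|p_\alpha(n-1)p_\alpha(\ell+1)-p_\alpha(n)p_\alpha(\ell)-\mathcal M\right|\le\tfrac{14}{15}\mathcal M
\end{equation}
if $\alpha\ge2$ and $L\ge\max\{2\alpha^{11},\frac{100}{\alpha-24}\}$. Together with a long computation, this proves the Chern--Fu--Tang conjecture. Strict inequalities were later deduced in \cite{BKPR}.

The difference in \eqref{BKRT} is the case $(m_1,m_2)=(\ell+1,n)$ of the determinant
\[
\Delta_\alpha(m_1,\dots,m_r):=\det\big(p_\alpha(m_i-j+1)\big)_{1\le i,j\le r}\qquad(0\le m_1<\dots<m_r).
\]
One calls $p_\alpha$ a \emph{P\'olya frequency sequence of order $r$}, or $PF_r$, if every minor of order at most $r$ of the matrix $(p_\alpha(i-j))_{i,j\ge0}$ is non-negative. Thus $PF_2$ means log-concave. Larger minors have been studied for a fixed sequence, a fixed order, and large consecutive indices; see Jia and Wang \cite{JW} and Banerjee, Bringmann, and Rolen \cite{BBR}. Here the indices are arbitrary, $\alpha$ varies, and in our main result the order may grow with $\alpha$.

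Our first result gives the size of the minors. Let $g(z):=\sum_{m\ge1}\sigma(m)z^m$, where $\sigma$ is the sum of divisors function, and define $x_m\in[0,1)$ by $\alpha g(x_m)=m$.

\begin{theorem}\label{size}
Fix $r\in\N$. Uniformly for $\alpha\ge1$ and $0\le m_1<\dots<m_r$, we have
\[
\Delta_\alpha(m_1,\dots,m_r)=(1+o(1))\prod_{i=1}^rp_\alpha(m_i)\prod_{i<j}\left(x_{m_j}-x_{m_i}\right)\qquad(\alpha+m_1\to\infty).
\]
\end{theorem}

No relation between $\alpha$ and the indices is assumed. In particular, all these minors are positive once $\alpha$ is large in terms of $r$, and the question is how large it must be. One obstruction comes from
\[
e_\alpha(r):=\Delta_\alpha(1,2,\dots,r)=(-1)^rp_{-\alpha}(r).
\]
Let $\alpha_r$ be the largest real zero of this polynomial in $\alpha$, so that $\alpha_1=0$, $\alpha_2=3$, $\alpha_3=8$, and $\alpha_4=14$. Our main result says that this single minor determines the exact threshold.

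\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all real $\alpha>0$ and all $r\in\N$ with $\max\{\alpha,r\}\ge C$. The sequence $p_\alpha$ is $PF_r$ if and only if $\alpha\ge\alpha_r$. If $\alpha>\alpha_r$, then $\Delta_\alpha(m_1,\dots,m_k)>0$ for all $k\le r$ and all $0\le m_1<\dots<m_k$.
\end{theorem}

The case $r=2$ of Theorem \ref{size} determines the true range of \eqref{BKRT}.

\begin{corollary}\label{cube}
Fix $\varepsilon>0$. As $L\to\infty$, uniformly for $\alpha\ge2$ with $L\ge\varepsilon\alpha^3$ and for $n>\ell+1$,
\[
p_\alpha(n-1)p_\alpha(\ell+1)-p_\alpha(n)p_\alpha(\ell)\sim\mathcal M\exp\left(-\frac{\sqrt6\,\alpha^{3/2}}{16\pi}\left(\frac1{\sqrt N}+\frac1{\sqrt L}\right)\right).
\]
Hence \eqref{BKRT} holds for $L\ge C'\alpha^3$ with an absolute constant $C'$. It fails if $L\sim\varepsilon\alpha^3$, $\varepsilon$ is small, and $\alpha\to\infty$.
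\end{corollary}

To state a consequence of Theorem \ref{main}, let $\aA=-2.338\ldots$ be the largest zero of the Airy function, let $\rho_0=0.21991\ldots$ be the least positive zero of $g'(-\rho)$, and set
\[
t_0:=-g(-\rho_0)=0.102854\ldots,\qquad t_1:=\tfrac12\rho_0^2\,g''(-\rho_0)=0.1029\ldots.
\]
The number $1/t_0\approx9.7225$ appears in Heim and Neuhauser's bound for the zeros of the D'Arcais polynomials \cite{HN2}.

\begin{corollary}\label{order}
For $\alpha\ge C$, the largest $r$ for which $p_\alpha$ is $PF_r$ is the largest $r$ for which $e_\alpha(1),\dots,e_\alpha(r)$ are all non-negative. As $\alpha\to\infty$, it equals
\[
t_0\alpha+|\aA|(t_1\alpha)^{1/3}+o\left(\alpha^{1/3}\right).
\]
\end{corollary}

\begin{remark*}
The condition $\alpha\ge\alpha_r$ is necessary for every pair $(\alpha,r)$. We expect that it is always sufficient, but we do not prove this for $\max\{\alpha,r\}<C$. The constants $C$ and $C'$ come from compactness arguments and are not computed, so our results do not replace the explicit ones of \cite{BKRT} for small $\alpha$.
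\end{remark*}

In Section \ref{prelim} we reduce the problem to Hankel determinants of contour integrals, give a criterion for their non-vanishing, and prove the inequalities for $g$ that it requires. The theorems are proved in Section \ref{proofs} and the corollaries in Section \ref{cors}. Section \ref{conclusion} lists some open questions.

\section{Preliminaries}\label{prelim}

Put $f(z):=\sum_{m\ge1}\frac{\sigma(m)}mz^m$, so that $g=zf'$. Also put $\tilde f(z):=-f(-z)$ and $\tilde g(z):=-g(-z)$. The generating functions of $p_\alpha$ and $e_\alpha$ are $e^{\alpha f}$ and $e^{\alpha\tilde f}$.

\subsection{Determinant formulas}
We use standard facts on Schur functions \cite[Chapter I]{M}. Specialize the complete symmetric functions to $p_\alpha(m)$. The elementary symmetric functions then become $e_\alpha(m)$, and $\Delta_\alpha(m_1,\dots,m_r)$ is the Schur function of the partition with parts $m_i-i+1$. Every Toeplitz minor of order $r$ is a skew Schur function with at most $r$ rows. By the Littlewood--Richardson rule, $p_\alpha$ is therefore $PF_r$ as soon as all $\Delta_\alpha(m_1,\dots,m_k)$ with $k\le r$ are non-negative. Since $p_\alpha(m)$ has leading term $\alpha^m/m!$, the polynomial $\Delta_\alpha(m_1,\dots,m_r)$ has leading term
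\begin{equation}\label{leading}
\prod_{i}\frac{\alpha^{m_i}}{m_i!}\prod_{i<j}\frac{m_j-m_i}{\alpha}.
\end{equation}

For a weight $w$ on a contour, let
\[
\cH_r(w):=\det\left(\frac1{2\pi i}\int z^{j+l}w(z)\,dz\right)_{0\le j,l<r}.
\]
An affine change of variable multiplies $\cH_r$ by a non-zero factor, as does rescaling $w$. Write $D_\alpha(n,k):=\Delta_\alpha(n,n+1,\dots,n+k-1)$. The two Jacobi--Trudi formulas for a rectangle give
\begin{equation}\label{hankel}
D_\alpha(n,k)=(-1)^{\binom k2}\cH_k\left(e^{\alpha f(z)}z^{-n-k}\right)=(-1)^{\binom n2}\cH_n\left(e^{\alpha\tilde f(z)}z^{-n-k}\right),
\end{equation}
where the contour is any positively oriented Jordan curve around $0$ in the unit disc.

The first half of the next lemma is Fekete's criterion (see \cite{K}). An \emph{initial minor} of order $k$ is one that uses the first $k$ columns.

\begin{lemma}\label{fekete}
Let $M$ be a real matrix with rows $m\ge m_0$ and $r$ columns. If its initial minors with consecutive rows are positive, then all its initial minors are positive. Let $M^*$ be a second such matrix. If the ratios of corresponding initial minors with consecutive rows lie in $[e^{-\varepsilon},e^\varepsilon]$, then the ratios of all corresponding initial minors are $e^{O_r(\varepsilon)}$.
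\end{lemma}

\begin{proof}
Put $M'_{m,j}:=M_{m+1,j+1}/M_{m+1,1}-M_{m,j+1}/M_{m,1}$, and denote initial minors by their rows. Dividing each row by its first entry and taking differences gives
\[
M[m_1,\dots,m_k]=\prod_{i=1}^kM_{m_i,1}\sum_{m_i\le l_i<m_{i+1}}M'[l_1,\dots,l_{k-1}].
\]
For consecutive rows the sum has one term, so $M'$ inherits the hypotheses with $(r+1)\varepsilon$ in place of $\varepsilon$. Both claims follow by induction on $r$.
\end{proof}

We need the following result of Heim and Neuhauser \cite[Section 2]{HN3}.

\begin{theorem}\label{perron}
For $k\ge2$ we have $k!\,e_\alpha(k)=\alpha\det(\alpha I-M_k)$, where $M_k$ is a primitive non-negative matrix of size $k-1$ and is a leading principal submatrix of $M_{k+1}$. Its Perron root is $\alpha_k$, and $\alpha_2<\alpha_3<\cdots$.
\end{theorem}

\begin{lemma}\label{necessary}
If $\alpha>0$ and $\alpha_{k}\le\alpha<\alpha_{k+1}$, then $e_\alpha(k+1)<0$. Hence $p_\alpha$ is not $PF_r$ for $0<\alpha<\alpha_r$.
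\end{lemma}

\begin{proof}
For $k=1$ we have $e_\alpha(2)=\frac12\alpha(\alpha-3)$. For $k\ge2$ write $M_{k+1}=\left(\begin{smallmatrix}M_k&u\\v^T&d\end{smallmatrix}\right)$, where $u,v$ are non-negative and non-zero. For $\alpha>\alpha_k$, the quotient
\[
\frac{\det(\alpha I-M_{k+1})}{\det(\alpha I-M_k)}=\alpha-d-v^T(\alpha I-M_k)^{-1}u
\]
is strictly increasing, and it vanishes at $\alpha_{k+1}$. At $\alpha=\alpha_k$ the numerator is $-v^T\operatorname{adj}(\alpha_kI-M_k)u$. This is negative, because the adjugate has positive entries by the Perron--Frobenius theorem.
\end{proof}

\subsection{A non-vanishing criterion}
Let $\Gamma$ be a Jordan curve or a vertical line, and let $v$ be holomorphic in a domain $\Omega\supset\Gamma$, with purely imaginary periods. We call $(v,\Gamma)$ \emph{regular} if $\Gamma$ has a compact subarc $\gamma$, with endpoints $a\ne b$, that satisfies the following conditions. Here $R(z):=\sqrt{(z-a)(z-b)}\sim z$ is cut along $\gamma$.
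\begin{enumerate}
\item[(R1)] There is a holomorphic $h$ on $\Omega$ with $h(a)h(b)\ne0$ such that $hR-v$ extends holomorphically to $\C\setminus\gamma$ and is $2/z+O(z^{-2})$ at infinity.
\item[(R2)] The function $u(z):=\Re\int_a^zhR$ is negative on $\Gamma\setminus\gamma$.
\item[(R3)] There are arcs $\gamma^\pm$ from $a$ to $b$, one on each side of $\Gamma$, on which $u>0$ except at $a$ and $b$. The closed lens that they bound lies in $\Omega$ and meets $\Gamma$ exactly in $\gamma$.
\end{enumerate}

Consider a sequence of orders $r$ and weights $w$, each holomorphic near a contour $\Gamma_w$. We say that it \emph{tends to} $(v,\Gamma)$ if $w'/(rw)\to v$ locally uniformly in $\Omega$ and one of the following holds. Either $\Gamma_w=\Gamma$ is a Jordan curve, or $\Gamma=\xi+i\R$, the $\Gamma_w$ are circles tangent to $\Gamma$ at $\xi$ with radii tending to infinity, and
\begin{equation}\label{tail}
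|w(z)|\le|w(\xi)|\exp\left(r\left(c'-c|z|^{2/3}\right)\right)\qquad(z\in\Gamma_w)
\end{equation}
with constants $c,c'>0$. In the second case we orient the contours upwards at $\xi$.

\begin{lemma}\label{RH}
Suppose that a sequence of weights tends to $(v,\Gamma)$.
\begin{enumerate}
\item If $\Gamma=\xi+i\R$ and $r$ is constant, then $\cH_r(w/w(\xi))\to\cH_r\big(\exp(r\int_\xi^zv)\big)$, the latter being taken along $\Gamma$.
\item If $(v,\Gamma)$ is regular and $r\to\infty$, then eventually $\cH_r(w)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is dominated convergence. For (2) we use the Riemann--Hilbert problem of Fokas, Its, and Kitaev \cite{FIK} and the Deift--Zhou steepest descent method, as in \cite{DKMVZ} and \cite[Chapter 7]{D}. See \cite{A,BDY} for earlier applications to complex weights.

For $F$ holomorphic near $\gamma$, put
\begin{equation}\label{average}
\langle F\rangle:=\frac1{2\pi i}\oint\frac{F(s)}{R(s)}\,ds,
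\end{equation}
where the loop encircles $\gamma$. For $z$ outside the loop we have $\langle\frac1{z-s}\rangle=\frac1{R(z)}$. By Cauchy's theorem, (R1) therefore says that
\[
\langle v\rangle=0,\qquad\langle sv\rangle=-2,\qquad h(z)=\left\langle\frac{v(z)-v(s)}{z-s}\right\rangle,\qquad h(a)h(b)\neq0.
\]
The Jacobian of the first two equations with respect to $(a,b)$ is $\frac14(b-a)h(a)h(b)\ne0$. By the implicit function theorem, $v_r:=w'/(rw)$ satisfies (R1) with endpoints $a_r\to a$, $b_r\to b$ and with $h_r\to h$. Put $\phi:=\int_{a_r}^zh_rR_r$, and let $G=\log z+o(1)$ be a primitive of $\frac12(h_rR_r-v_r)$. Then $\phi(b_r)=\pm2\pi i$, and after multiplying $w$ by a constant we have $we^{2rG}=e^{r\phi}$.

In a small fixed disc about $a$ we have $\phi=-\frac43\zeta_r^{3/2}$, where the $\zeta_r$ converge to a conformal map. The zero set of $u$ cuts this disc into three sectors. The arcs $\gamma^+$, $\Gamma\setminus\gamma$, $\gamma^-$ avoid that set and carry alternating signs, so they lie in different sectors. Hence, near $a_r$, we may move them onto the rays $\arg\zeta_r=0,\pm\frac{2\pi}3$, and move $\gamma$ onto $\arg\zeta_r=\pi$. We do the same at $b$. As the inequalities are strict, we may take all arcs piecewise smooth. If $\Gamma$ is a line, we first move the part of $\Gamma_w$ in a large fixed disc onto $\Gamma$. By (R2), (R3), and \eqref{tail}, there is now an $\varepsilon>0$ such that, outside two small fixed discs about $a$ and $b$,
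\begin{equation}\label{signs}
\Re\phi\ge\varepsilon\ \text{ on }\gamma^\pm,\qquad\Re\phi\le-\varepsilon\left(1+|z|^{2/3}\right)\ \text{ on }\Gamma_w\setminus\gamma.
\end{equation}

We seek a matrix $Y$, holomorphic off $\Gamma_w$, with $Y_+=Y_-\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ on $\Gamma_w$ and $Y\operatorname{diag}(z^{-r},z^r)\to I$ at infinity. Equivalently, $Y\operatorname{diag}(e^{-rG},e^{rG})$ tends to $I$, has jump $\left(\begin{smallmatrix}1&e^{r\phi}\\0&1\end{smallmatrix}\right)$ on $\Gamma_w\setminus\gamma$, and has jump
\[
\begin{pmatrix}e^{-r\phi_+}&1\\0&e^{-r\phi_-}\end{pmatrix}
=\begin{pmatrix}1&0\\e^{-r\phi_-}&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\e^{-r\phi_+}&1\end{pmatrix}
\]
on $\gamma$. Move the two outer factors to $\gamma^\pm$. The constant jump on $\gamma$ is solved by the usual outer parametrix, built from $(\frac{z-b_r}{z-a_r})^{1/4}$. In the two discs the jumps are solved exactly by the Airy parametrix in the variable $r^{2/3}\zeta_r$, which matches the outer one up to $I+O(1/r)$ on the boundary circles. By \eqref{signs}, the remaining jumps are $I+O(1/r)$ in $L^1\cap L^\infty$. They lie on a bounded number of uniformly Lipschitz arcs, so the Cauchy operators are uniformly bounded on $L^2$. A Neumann series then shows that $Y$ exists for large $r$.

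If $\cH_r(w)=0$, there is a polynomial $Q\ne0$ of degree less than $r$ with $\int s^jQw\,ds=0$ for $0\le j<r$. The row vector $\big(Q(z),\frac1{2\pi i}\int\frac{Q(s)w(s)}{s-z}ds\big)Y(z)^{-1}$ is then entire and tends to $0$. This forces $Q=0$, a contradiction.
\end{proof}

\subsection{Cubic weights}
The next two lemmas concern the complex cubic ensemble and the Airy solutions of the second Painlev\'e equation, for which we refer to \cite{BBDY,BDY}. We give direct proofs of what we need.

\begin{lemma}\label{cubic}
Let $c_1,c_2\ge0$ be not both zero, and let $\xi\ge0$ solve $(c_1\xi+c_2\xi^2)(c_1+2c_2\xi)=2c_2$. Then $(c_1z+c_2z^2,\,\xi+i\R)$ is regular.
\end{lemma}

\begin{proof}
Let $\gamma$ be the segment with endpoints $\xi\pm i\eta$, where $\eta:=2(c_1+2c_2\xi)^{-1/2}$. Then $\langle v\rangle=0$, $\langle sv\rangle=-2$, and $h(z)=c_1+c_2(z+\xi)$. With $z=\xi+\eta\omega$ we get
\[
hR\,dz=4(1+\epsilon\omega)\sqrt{1+\omega^2}\,d\omega,\qquad\epsilon:=\frac{c_2\eta}{c_1+2c_2\xi}\le\frac1{\sqrt2},
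\]
because $(c_1+2c_2\xi)^2=c_1^2+2c_2^2\eta^2$. For $\omega=iy$ with $y>1$, the real part is $-4\sqrt{y^2-1}\,dy$, which gives (R2). In the interior of the segment from $i$ to $1$, the argument of $\sqrt{1+\omega^2}\,d\omega$ lies in $(-\frac\pi4,-\frac\pi8)$ and $|\arg(1\pm\epsilon\omega)|\le\frac\pi4$. Using the symmetries $\omega\mapsto-\omega$ and $\omega\mapsto\bar\omega$, we see that the square with vertices $\pm1,\pm i$ is a lens as in (R3).
\end{proof}

\begin{lemma}\label{airy}
For $n\ge2$, the function $\tau_n(x):=\det(\Ai^{(j+l)}(x))_{0\le j,l<n}$ has no zero in $[\aA,\infty)$.
\end{lemma}

\begin{proof}
We have $\tau_n=\cH_n(w)$ for $w=e^{z^3/3-xz}$ on a vertical line in the right half-plane; also $\tau_0=1$ and $\tau_1=\Ai$. Laplace's method at $z=\sqrt x$ gives $\tau_n\sim C_nx^{-n^2/4}e^{-2nx^{3/2}/3}$ with $C_n\ne0$ as $x\to\infty$. So for large $x$ there are monic orthogonal polynomials $Q_n=z^n+(\tau_n'/\tau_n)z^{n-1}+\cdots$, with $\frac1{2\pi i}\int Q_n^2w=\tau_{n+1}/\tau_n$. Expanding $\int\frac{d}{dz}(Q_nQ_{n-1}w)\,dz=0$ gives the known identity
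\[
\tau_{n+1}'\tau_{n-1}-\tau_{n+1}\tau_{n-1}'=n\tau_n^2,
\]
which extends to all $x$ by analyticity. If $\tau_{n-1}$ has no zero in $[x,\infty)$, it follows that
\[
\tau_{n+1}(x)=-n\tau_{n-1}(x)\int_x^\infty\frac{\tau_n(y)^2}{\tau_{n-1}(y)^2}\,dy\ne0.
\]
Thus $\tau_2$ has no real zero, and $\tau_3$ has none in $(\aA,\infty)$. Also $\tau_3(\aA)=-2\Ai'(\aA)^3\ne0$. Induction completes the proof.
\end{proof}

\subsection{Explicit bounds for the divisor series}
The decimal constants below are values of elementary functions or of rapidly convergent series, whose tails can be bounded using $\sigma(m)\le m^2$. We write $\rho=e^{-s}$ and $s_0:=-\log\rho_0$, so that $1.51<s_0<1.515$.

\begin{lemma}\label{disc}
For $|z|\le\rho_0$ we have $\Re g'(z)\ge\rho_0-|z|$.
\end{lemma}

\begin{proof}
Put $b_j:=(j+1)\sigma(j+1)\rho_0^j$ and $x:=\cos\beta$. As $g'(-\rho_0)=0$, we have $\Re g'(\rho_0e^{i\beta})=\sum_jb_j(\cos j\beta-(-1)^j)$. The terms with odd $j$ are non-negative, and the others are at least $-j^2b_j(1+x)$. Hence
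\[
\frac{\Re g'(\rho_0e^{i\beta})}{1+x}\ge b_1+2b_2(x-1)+b_3(2x-1)^2-16b_4x^2-\sum_{j\ge6\text{ even}}j^2b_j.
\]
Here $(b_1,\dots,b_4)\approx(1.3195,\,0.5803,\,0.2978,\,0.0702)$. The quadratic exceeds $0.42$ on $[-1,1]$, and the sum is less than $0.28$. Thus $\Re g'\ge0$ in the disc. Since $g'(0)=1$, Harnack's inequality gives the claim.
\end{proof}

With $P_m$ the Legendre polynomials, define for $0\le\rho<1$ and $0\le\theta\le\pi$
\[
\kappa(\rho,\theta):=\frac12\sum_{m\ge1}\sigma(m)\rho^m(P_{m-1}-P_m)(\cos\theta),\quad
\nu(\rho,\theta):=\frac12\sum_{m\ge1}\sigma(m)\rho^m(P_{m-1}+P_m)(\cos\theta).
\]
These will play the roles of $k/\alpha$ and $n/\alpha$. Note that $\kappa(\rho,0)=\nu(\rho,\pi)=0$ and $\kappa(\rho,\pi)=\tilde g(\rho)$. The identities $(1\mp x)(P_m'\pm P_{m-1}')=m(P_{m-1}\mp P_m)$ give
\begin{equation}\label{CR}
\nu_\theta=-\rho\kappa_\rho\cot\tfrac\theta2,\qquad\rho\nu_\rho=\kappa_\theta\cot\tfrac\theta2.
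\end{equation}
The Mehler--Dirichlet formula gives, with $\sin\frac\beta2=\sin\frac\theta2\sin\omega$,
\begin{equation}\label{mehler}
\kappa=\frac2\pi\int_0^{\pi/2}\Im g(\rho e^{i\beta})\tan\tfrac\beta2\,d\omega,\qquad
\nu=\frac2\pi\int_0^{\pi/2}\Re g(\rho e^{i\beta})\,d\omega.
\end{equation}
Since $|\sin m\beta|\le m|\sin\beta|$, it follows that
\begin{equation}\label{kappaupper}
\kappa\le K\sin^2\tfrac\theta2,\qquad K:=\rho g'(\rho).
\end{equation}
Put $\rho^*(\theta):=\max\{\rho_0,e^{-4\theta/3}\}$ and $\mathcal U:=\{\rho e^{i\theta}:0<\theta<\pi,\ 0<\rho\le\rho^*(\theta)\}$.

\begin{lemma}\label{kappa}
The following hold.
\begin{enumerate}
\item Let $0<s\le s_0$. Then $\kappa_\rho>0$ and $\kappa_\theta>0$ for $0<\theta\le\frac34s$, and $\kappa>0.103>t_0$ for $\frac34s\le\theta\le\frac43s$.
\item We have $\kappa(\rho^*(\theta),\theta)\ge t_0$ for $0<\theta\le\pi$.
\item We have $\kappa_\rho>0$ on $\mathcal U$.
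\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\Re\tau>0$ and $\mu:=4\pi^2/\tau$, the transformation law of the Dedekind eta function reads
\begin{equation}\label{modular}
f(e^{-\tau})=\frac{\pi^2}{6\tau}+\frac12\log\frac\tau{2\pi}-\frac\tau{24}+f(e^{-\mu}),\qquad
g(e^{-\tau})=\frac{\pi^2}{6\tau^2}-\frac1{2\tau}+\frac1{24}+E(\tau),
\end{equation}
where $E(\tau):=-4\pi^2\tau^{-2}g(e^{-\mu})$. Take $z=e^{-\tau}$ with $\tau=s-i\beta$ and $\beta=sy$. For $0\le y\le\frac34$ we have $\Re\mu>16.6$ and $|\mu|\le\frac54\Re\mu$. Termwise differentiation gives
\[
s^3|E'|,\ s^4|E''|\le4\pi^2\sum_{m\ge1}\sigma(m)(m|\mu|+3)^2e^{-m\Re\mu}<0.002.
\]
For $0\le y\le\frac43$ we have $\Re\mu>9.38$ and $|\mu|\le\frac53\Re\mu$, so $|\tau E|=|\mu g(e^{-\mu})|<0.002$. Put
\[
J(\beta):=\beta\Im g(z)=\frac{\pi^2y^2}{3s(1+y^2)^2}-\frac{y^2}{2(1+y^2)}+\beta\Im E.
\]
As $E$ is real for $\beta=0$, we obtain for $0<y\le\frac34$ that
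\begin{align*}
\frac{s^3}y\Im(zg'(z))&\ge\frac1{(1+y^2)^2}\left(\frac{\pi^2(3-y^2)}{3(1+y^2)}-s\right)-0.002>1,\\
\frac{s^2}yJ'(\beta)&\ge\frac1{(1+y^2)^2}\left(\frac{2\pi^2(1-y^2)}{3(1+y^2)}-s\right)-0.004>0.1.
\end{align*}
By \eqref{mehler}, the first bound gives $\kappa_\rho>0$. The second gives $\kappa_\theta>0$, since $\beta^{-1}\tan\frac\beta2$ increases.

For $\frac34\le y\le\frac43$ we have $J\ge\frac9{25}(\frac{3\pi^2}{25s}-\frac12)-0.002>0$. Let $\frac34s\le\theta\le\frac43s$ and $x:=(1+\theta^2/s^2)^{-1/2}\in[\frac35,\frac45]$. Using $J\ge0$ and $\sin\frac\theta2/\sin\frac\beta2\le\theta/\beta$, we get
\[
\kappa=\frac1\pi\int_0^\theta\frac{\Im g(z)\sin\frac\beta2\,d\beta}{\sqrt{\sin^2\frac\theta2-\sin^2\frac\beta2}}\ge\frac1\pi\int_0^\theta\frac{J(\beta)\,d\beta}{\sqrt{\theta^2-\beta^2}}\ge\frac{\pi^2x(1-x^2)}{12s}-\frac{1-x}4-0.001.
\]
The right-hand side is concave in $x$ and exceeds $0.105$ at both endpoints.

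(2), (3) We first work on the circle $\rho=\rho_0$. Let $F(x):=\frac12\sum_{m\ge1}b_m(P_{m-1}-P_m)(x)$ and $d_j:=b_j-b_{j+1}$, and suppose that $d_3,d_4,d_6\ge0$. We have $2(F(x)-F(-1))=\sum_jd_j(P_j(-1)-P_j(x))$. Since $|P_j|\le1$ and $|P_j'|\le\binom{j+1}2$ on $[-1,1]$,
\[
\frac{2(F(x)-F(-1))}{1+x}\ge\left[-d_1+\frac{3d_2}2(1-x)-\frac{d_3}2(5x^2-5x+2)\right]-\left[15|d_5|+\sum_{j\ge7}\tbinom{j+1}2|d_j|\right].
\]
The first bracket is concave in $x$, so it suffices to evaluate it at endpoints.

For $F=\kappa$ we have $b_m=\sigma(m)\rho_0^m$, $F(-1)=t_0$, and
\[
(d_1,\dots,d_6)\approx(0.0748,\ 0.1025,\ 0.0262,\ 0.0133,\ 0.0017,\ 0.0012).
\]
The first bracket exceeds $0.05$ on $[-1,0]$, and the second is less than $0.035$. So $\kappa(\rho_0,\theta)\ge t_0$ for $\theta\ge\frac\pi2$. Since $\frac43s_0>\frac\pi2$, this and (1) prove (2).

For $F=\chi:=\rho\kappa_\rho$ we have $b_m=m\sigma(m)\rho_0^m$, $F(-1)=0$, and
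\[
(d_1,\dots,d_6)\approx(-0.0703,\ 0.1625,\ 0.0621,\ 0.0501,\ 0.0073,\ 0.0068).
\]
The first bracket exceeds $0.165$ on $[-1,\frac12]$, and the second is less than $0.16$. Since $\frac34s_0>\frac\pi3$, this and (1) give $\chi(\rho_0,\theta)>0$ for $0<\theta<\pi$. Also $\chi(\rho,0)=0$, and $\chi(\rho,\pi)=\rho g'(-\rho)\ge0$ for $\rho\le\rho_0$. By \eqref{CR}, $\chi$ satisfies the elliptic equation $(\rho\partial_\rho)^2\chi+\chi_{\theta\theta}-\chi_\theta/\sin\theta=0$. The strong maximum principle shows that $\chi>0$ in the open upper half of the disc $\rho<\rho_0$. The rest of $\mathcal U$ is covered by (1).
\end{proof}

Finally, let $W:=f(\rho)-\Re f(\rho e^{i\psi})$ and $X:=\sin^2\frac\psi2$. The coefficients of $f(z)-\frac z{1-z}-\frac{z^2}2$ are non-negative, so
\begin{equation}\label{W}
W\ge\frac{cY}{1+Y}+4\rho^2X(1-X),\qquad c:=\frac{1+\rho}{2(1-\rho)},\quad Y:=\frac{4\rho X}{(1-\rho)^2}=\frac X{\sinh^2\frac s2}.
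\end{equation}

\begin{lemma}\label{far}
If $0<s\le s_0$ and $\frac43s\le\psi\le\pi$, then $W>0.103\log(106KX)$.
\end{lemma}

\begin{proof}
First let $s\le1.3$. Then $c>0.874$ and $1.19<Y\le4c^2-1$. We have $K=\sum_{d\ge1}\frac{d\cosh(ds/2)}{4\sinh^3(ds/2)}$, and $x^3\cosh x/\sinh^3x$ is decreasing. Hence $K$ is at most $\frac{\pi^2}6$ times the first term, that is, $KX\le\frac{\pi^2}{12}cY$. It is thus enough to show that $\frac{cY}{1+Y}-0.103\log(88cY)>0$. This function is concave in $\log Y$ for $Y\ge1$. For both $Y=1.19$ and $Y=4c^2-1$ it increases with $c\ge0.874$, and at $c=0.874$ its values exceed $0.009$ and $0.06$, respectively.

Now let $1.3\le s\le s_0$, so that $X\ge0.58$ and $\rho<0.28$. At $\rho=\rho_0$ we have $K<0.73$, and the tangent line at $X=\frac34$ gives $0.103\log(106KX)<0.316+0.138X$. The lower bound in \eqref{W} is concave in $X$. It exceeds $0.403$ at $X=0.58$ and $0.462$ at $X=1$, so it lies above this line. The claim therefore holds at $\rho_0$ for all $X\in[0.58,1]$. It persists as $\rho$ increases with $X$ fixed, because $\rho W_\rho\ge W>0.4$, whereas $\rho K_\rho\le3K$. The last inequality holds since $\sum_m(m-3)m\sigma(m)\rho^{m-3}$ is increasing in $\rho$ and negative at $0.28$.
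\end{proof}

\section{Proofs of the theorems}\label{proofs}

We study $D_\alpha(n,k)$ as $(\alpha,n,k)$ runs through a sequence, according to the size of $n/k$. Implied constants may depend on the sequence.

\subsection{The range $n/k\to\infty$}
Put $S_m:=\alpha x_mg'(x_m)$.

\begin{lemma}\label{large}
Suppose that $k\ll\alpha$ and $n/k\to\infty$. Substitute $z=x_n(1+\delta\zeta)$, where $\delta:=\sqrt{k/S_n}$. As functions of $\zeta$, the weights $e^{\alpha f(z)}z^{-n-k}$ on $|z|=x_n$, with orders $k$, tend to $(\zeta,i\R)$.
\end{lemma}

\begin{proof}
Write $x:=x_n$, $\Lambda:=\frac{\alpha x}{1-x}$, and $\eta:=\frac\delta{1-x}$. From $g(x)=\sum_d x^d(1-x^d)^{-2}$ we get
\[
g(x)\asymp\frac x{(1-x)^2},\qquad xg'(x)\asymp\frac x{(1-x)^3},\qquad x^2g''(x)\ll\frac x{(1-x)^4}.
\]
Now $n\asymp\frac\Lambda{1-x}$ and $\frac1{1-x}=1+\frac\Lambda\alpha\ll1+\frac\Lambda k$. Hence $\Lambda/k\to\infty$, $\eta^2\asymp k/\Lambda\to0$, and $\delta^{-1}\ll\eta^{-3}$. For bounded $\zeta$, Taylor's theorem gives
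\[
\frac{w'(\zeta)}{kw(\zeta)}=\frac{\delta(\alpha g(z)-n-k)}{k(1+\delta\zeta)}=\zeta+O(\eta).
\]
On the circle, \eqref{W} applies with $Y=x\eta^2|\zeta|^2$. It gives $\log|w(0)/w(\zeta)|=\alpha W\gg k\min\{|\zeta|^2,\eta^{-2}\}$. Since $|\zeta|\le2/\delta\ll\eta^{-3}$, this implies \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Apply Lemma \ref{fekete} to $M_{m,j}=p_\alpha(m-j+1)$ and $M^*_{m,j}=p_\alpha(m)x_m^{j-1}$, with $m\ge m_1$. It then suffices to prove the formula for $D_\alpha(n,k)$, with $k$ fixed, along any sequence with $\alpha+n\to\infty$. We may assume that $n$ is constant or tends to infinity. In the first case $\alpha x_m\to m$, and the claim follows from \eqref{leading}.

In the second case we use \eqref{hankel}, Lemma \ref{large}, and Lemma \ref{RH} (1). Evaluating the Gaussian Hankel determinant gives
\begin{equation}\label{saddle}
D_\alpha(n,k)\sim\left(\frac{e^{\alpha f(x_n)}x_n^{-n}}{\sqrt{2\pi S_n}}\right)^kS_n^{-\binom k2}\prod_{j<k}j!.
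\end{equation}
For $k=1$ this is an asymptotic formula for $p_\alpha(n)$. Treating $m$ as a real variable, we have
\[
\frac{d\log x_m}{dm}=\frac1{S_m}\le\frac1m,\qquad\frac{d\log S_m}{dm}\ll\frac1m,\qquad\frac d{dm}\big(\alpha f(x_m)-m\log x_m\big)=-\log x_m.
\]
So $p_\alpha(n+i)\sim p_\alpha(n)x_n^{-i}$ and $x_{n+j}-x_{n+i}\sim(j-i)x_n/S_n$ for fixed $i<j$. The product in the theorem is therefore asymptotic to the right-hand side of \eqref{saddle}.
\end{proof}

\subsection{The range $n/k\to0$}
This range determines the threshold. Put
\[
\Theta(\alpha,k):=\frac{t_0\alpha-k}{(t_1\alpha)^{1/3}},
\]
which is strictly increasing in $\alpha>0$.

\begin{proposition}\label{small}
The following hold.
\begin{enumerate}
\item As $k\to\infty$, we have $\Theta(\alpha_k,k)\to\aA$.
\item If $k\to\infty$, $n\ge2$, $n/k\to0$, and $\alpha\ge\alpha_k$, then eventually $D_\alpha(n,k)\ne0$.
\end{enumerate}
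\end{proposition}

\begin{proof}
Consider any sequence with $k\to\infty$, $n\ge1$, $n/k\to0$, and $\Theta(\alpha,k)$ bounded below. We pass to subsequences freely. Lemma \ref{disc} shows that $\tilde g'(x)\asymp\rho_0-x$ on $[0,\rho_0]$ and that $t_1>0$. It also gives $\Im\tilde g(z)\ge(\rho_0-|z|)\Im z$ in the upper half of the disc $|z|\le\rho_0$. Integrating along a circle, we get
\begin{equation}\label{dualtail}
\tilde f(\rho)-\Re\tilde f(\rho e^{i\psi})\ge\rho(\rho_0-\rho)(1-\cos\psi)\qquad(0<\rho\le\rho_0).
\end{equation}
Define $z_0\in(0,\rho_0]$ and $\delta>0$ by
\[
\tilde g(z_0)=\min\{k/\alpha,t_0\},\qquad k\delta^2(\rho_0-z_0+\delta)=n.
\]
Then $\alpha z_0\asymp k$ and $\delta^3\le n/k\to0$. Let $w(\zeta):=e^{\alpha\tilde f(z)}z^{-n-k}$, where $z=z_0(1-\delta\zeta)$. By Taylor's theorem,
\[
\frac{w'(\zeta)}{nw(\zeta)}=\frac{\delta(n+k-\alpha\tilde g(z))}{n(1-\delta\zeta)}\longrightarrow v(\zeta):=c_0+c_1\zeta+c_2\zeta^2
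\]
locally uniformly, where $c_0,c_1,c_2$ are the limits of the bounded quantities
\[
\frac\delta n\max\{k-t_0\alpha,0\}\ll n^{-2/3},\qquad\frac{\alpha z_0\tilde g'(z_0)\delta^2}n,\qquad-\frac{\alpha z_0^2\tilde g''(z_0)\delta^3}{2n}.
\]
If $\delta=o(\rho_0-z_0)$, then $c_1>0$ and $c_2=0$. Otherwise we may assume that $\rho_0-z_0\ll\delta$, and then $z_0\to\rho_0$ and $c_2>0$. Take $\xi$ from Lemma \ref{cubic}, noting that $\xi>0$ if $c_2>0$. In both cases $\rho:=z_0(1-\delta\xi)$ satisfies $\rho_0-\rho\gg\rho_0-z_0+\delta$. On $|z|=\rho$, the bound \eqref{dualtail} therefore gives $\log|w(\xi)/w(\zeta)|\gg n|\zeta-\xi|^2$. Thus the weights $w$, with orders $n$, tend to $(v,\xi+i\R)$. We now use the second formula in \eqref{hankel}.

If $n\to\infty$, then $c_0=0$. Hence $D_\alpha(n,k)\ne0$ eventually, by Lemma \ref{cubic} and Lemma \ref{RH} (2).

If $n$ is constant, we apply Lemma \ref{RH} (1). For $c_2=0$ the limit is a Gaussian Hankel determinant, which is non-zero. For $c_2>0$, an affine substitution turns it into a non-zero multiple of $\tau_n(x)$, where
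\[
x:=n(nc_2)^{-1/3}\left(\frac{c_1^2}{4c_2}-c_0\right).
\]
If $k\le t_0\alpha$ along the sequence, then $c_0=0$ and $x\ge0$. If $k>t_0\alpha$ along the sequence, then $z_0=\rho_0$, $c_1=0$, and $x=\lim\Theta(\alpha,k)$. For $n=1$ all normalizing factors are positive, so $e_\alpha(k)$ eventually has the sign of $\Ai(x)$, provided that $\Ai(x)\ne0$.

Fix a small $\varepsilon>0$. The case $n=1$ shows that, for large $k$, we have $e_\alpha(k)\ne0$ whenever $\Theta(\alpha,k)\ge\aA+\varepsilon$, and $e_\alpha(k)<0$ when $\Theta(\alpha,k)=\aA-\varepsilon$. As $e_\alpha(k)>0$ for large $\alpha$, this proves (1). Under the hypotheses of (2), part (1) gives $\liminf\Theta(\alpha,k)\ge\aA$. So the above analysis applies with $x\ge\aA$, and Lemma \ref{airy} completes the proof.
\end{proof}

\subsection{The range $n\asymp k$}
Here the integrals do not concentrate at a single point, and we must construct a global contour. We find the sign of $u$ by moving the endpoints of $\gamma$. This adapts the idea of differentiating an equilibrium measure with respect to its mass, due to Buyarov and Rakhmanov \cite{BR}.

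\begin{proposition}\label{middle}
Let $0<t\le t_0$, $\lambda>0$, and $v(z):=\frac{g(z)-\lambda-t}{tz}$ on $0<|z|<1$. Then $(v,\Gamma)$ is regular for some Jordan curve $\Gamma$ around $0$. The same holds for $v(z):=\frac{z-\lambda-1}z$ on $\C\setminus\{0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the endpoints.} We regard $\kappa$ and $\nu$ as functions of $a=\rho e^{i\theta}$. By \eqref{CR} and Lemma \ref{kappa} (3), on $\mathcal U$ we have
\[
\kappa_\rho>0,\qquad\nu_\theta<0,\qquad\kappa_\theta\nu_\rho-\kappa_\rho\nu_\theta>0.
\]
So a level curve of $\kappa$ is a graph over $\theta$, along which $d\nu/d\theta<0$. Likewise a level curve of $\nu$ is a graph over $\rho$, along which $d\kappa/d\rho>0$.

By Lemma \ref{kappa} (2), the equation $\kappa=t$ has a unique solution $\rho=\rho_t(\theta)\le\rho^*(\theta)$. It is continuous on $(0,\pi]$, since $\kappa(\cdot,\pi)=\tilde g$ is strictly increasing on $[0,\rho_0]$. Along this curve $\nu\to0$ as $\theta\to\pi$. As $\theta\to0$, the bound \eqref{kappaupper} forces $\rho\to1$. Since then $\theta\le\frac34s$, formulas \eqref{mehler} and \eqref{modular} give $\nu\to\infty$. Hence there is an $a\in\mathcal U$ with $\kappa=t$ and $\nu=\lambda$.

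\emph{Step 2: a variational formula.} For any $a=\rho e^{i\theta}$ in the upper half of the unit disc, let $\gamma_a:=\{\rho e^{i\beta}:|\beta|\le\theta\}$. Let $R=\sqrt{(z-a)(z-\bar a)}$ be cut along $\gamma_a$, so that $R(0)=-\rho$. In the notation \eqref{average} we have $\langle s^m\rangle=\rho^mP_m(\cos\theta)$, and so $\langle g\rangle=\nu-\kappa$ and $\rho\langle f'\rangle=\nu+\kappa$. Put
\[
H(z):=\left\langle\frac{g(z)-g(s)}{z-s}\right\rangle,\qquad u_a(z):=\Re\int_a^zH(s)R(s)\frac{ds}s.
\]
The function $HR-g=-R\langle\frac{g(s)}{z-s}\rangle$ extends holomorphically to $\C\setminus\gamma_a$. It takes the value $-\nu-\kappa$ at $0$ and the value $\kappa-\nu$ at infinity.

Let $d$ denote the differential with respect to $a$. The function $R\,d(HR)=R^2dH+\frac12H\,d(R^2)$ has no jump on $\gamma_a$, so it is entire in $z$. By Liouville's theorem,
\begin{equation}\label{liouville}
R\,d(HR)=(\rho+z)\,d\kappa+(\rho-z)\,d\nu.
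\end{equation}
At $z=a$ the left-hand side is a multiple of $H(a)$. The numbers $\rho\pm a$ are linearly independent over $\R$, so $H(a)\ne0$ for $a\in\mathcal U$. For the point $a$ of Step 1, this proves (R1) with $\gamma=\gamma_a$, $h=H/(tz)$, and $u=u_a/t$.

Integrating \eqref{liouville} gives, for $z\notin\gamma_a$,
\begin{equation}\label{variation}
du_a(z)=A_a(z)\,d\kappa+B_a(z)\,d\nu,
\end{equation}
where $A_a(z):=\Re\int_a^z\frac{\rho+s}{sR(s)}ds$ and $B_a(z):=\Re\int_a^z\frac{\rho-s}{sR(s)}ds$. If $a$ moves on a circle about $0$, this also holds for the boundary values on either side of $\gamma_a$. Moreover $u_a(z)\to0$ as $a\to z$.

For $z=\rho e^{i\psi}$, the outer boundary value of $R$ is $\rho e^{i\psi/2}\sqrt{2(\cos\psi-\cos\theta)}$ if $|\psi|<\theta$, and $R=i\rho e^{i\psi/2}\sqrt{2(\cos\theta-\cos\psi)}$ if $\theta<\psi\le\pi$. Hence $A_a=0$ on $\gamma_a$, while $B_a$ is negative on the outer side of $\gamma_a$ except at the endpoints. On the rest of the circle,
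\begin{equation}\label{arcosh}
A_a(\rho e^{i\psi})=2\operatorname{arcosh}\frac{\sin(\psi/2)}{\sin(\theta/2)},\qquad B_a(\rho e^{i\psi})=0\qquad(\theta<\psi\le\pi).
\end{equation}
Also $A_a\to+\infty$ at $0$ and at infinity, and $B_a\to-\infty$ at infinity. By the maximum principle,
\begin{equation}\label{AB}
A_a(z)>0\ \text{ for }z\notin\gamma_a,\qquad B_a(z)<0\ \text{ for }|z|>|a|.
\end{equation}
From now on $a=\rho e^{i\theta}$ is the point of Step 1. We compute $u_a(z)$ by integrating \eqref{variation} along a path of endpoints $a'$ that ends at $a$. By symmetry it suffices to consider $\Im z\ge0$.

\emph{Step 3: condition} (R3). Let $z=\rho e^{i\psi}$, with $0\le\psi<\theta$, lie on the outer side of $\gamma_a$. Move $a'$ along the circle from $z$ to $a$. This path lies in $\mathcal U$, so $u_a(z)=\int B_{a'}(z)\,d\nu>0$. Thus we can take one arc of the lens just outside $\gamma_a$, within the sector $|\arg z|<\theta$.

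For the other arc, follow the level curve $\nu=\lambda$ from $a$ in the direction of decreasing modulus. Along it $\kappa<t$, so it cannot meet the curve $\rho=\rho^*(\theta)$. It cannot approach $0$ or the negative axis, where $\nu=0$. It therefore ends on the positive axis. For $z\ne a$ on this curve, including its endpoint, move $a'$ along the curve from $z$ to $a$. By \eqref{AB} we get $u_a(z)=\int A_{a'}(z)\,d\kappa>0$. The resulting lens does not contain $0$. It is also disjoint from the arc $\Gamma\setminus\gamma_a$ constructed next, which lies in $\{|z|\ge\rho,\ |\arg z|>\theta\}$.

\emph{Step 4: condition} (R2). Suppose that $a''=\varrho e^{i\theta''}$ satisfies $\kappa=t$, and that $z=\varrho e^{i\psi}$ with $\theta''\le\psi\le\pi$. Moving $a'=\varrho e^{i\theta'}$ from $z$ to $a''$ and integrating by parts gives
\begin{equation}\label{parts}
u_{a''}(z)=-\int_{\theta''}^\psi\big(\kappa(\varrho,\theta')-t\big)\left|\frac{\partial A_{a'}(z)}{\partial\theta'}\right|d\theta',
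\end{equation}
since $A_{a'}(z)$ is strictly decreasing in $\theta'$ by \eqref{arcosh}.

First assume that $\rho\le\rho_0$. Then $\kappa(\rho_0,\theta)\ge t$, so Lemma \ref{kappa} gives $\kappa(\rho_0,\theta')\ge t$ for all $\theta'\ge\theta$. Hence
\[
\varrho(\psi):=\max_{\theta\le\theta'\le\psi}\rho_t(\theta')\le\rho_0.
\]
Let $\Gamma$ consist of $\gamma_a$ and the points $\varrho(\psi)e^{\pm i\psi}$ for $\theta<\psi\le\pi$. Given $z=\varrho(\psi)e^{i\psi}$, choose $\theta''$ at which the maximum is attained, and put $a'':=\varrho(\psi)e^{i\theta''}$. Since $\kappa_\rho>0$, the integrand in \eqref{parts} is non-negative, so $u_{a''}(z)\le0$. Now move $a'$ from $a''$ to $a$ along $\kappa=t$. On this path $\nu$ increases, $|a'|\le|z|$, and $\arg a'<\psi$ except possibly at the start. By \eqref{arcosh} and \eqref{AB},
\[
u_a(z)=u_{a''}(z)+\int B_{a'}(z)\,d\nu\le0.
\]
Equality would force $\rho_t$ to be constant on $[\theta,\psi]$. This is impossible, because $\kappa(\rho,\cdot)$ is analytic and vanishes at $0$.

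Next assume that $\rho=e^{-s}>\rho_0$, so that $\theta<\frac34s$. Let $\Gamma$ be the circle $|z|=\rho$, and let $z=\rho e^{i\psi}$. If $\theta<\psi\le\frac43s$, then $u_a(z)<0$ by \eqref{parts} and Lemma \ref{kappa} (1). If $\psi\ge\frac43s$, move $a'=\rho e^{i\theta'}$ from $\theta'=0$ to $\theta'=\theta$. Initially $HR=g-g(\rho)$, so $u_{a'}(z)=-W$. Along the path $\kappa$ increases from $0$ to $t$, and $A_{a'}(z)\le\log(4KX/\kappa)$ by \eqref{arcosh} and \eqref{kappaupper}. Therefore
\[
u_a(z)\le-W+t\log\frac{4eKX}t\le-W+0.103\log(106KX)<0
\]
by Lemma \ref{far}. For the middle inequality, note that $t\log(4eKX/t)$ increases for $t\le4KX$ and that $KX\ge\kappa(\rho,\frac34s)>0.103$.

\emph{Step 5: the second assertion.} Replace $g(z)$ by $z$, $t$ by $1$, and $\mathcal U$ by the upper half-plane. Then $\kappa=\rho\sin^2\frac\theta2$ and $\nu=\rho\cos^2\frac\theta2$, so $\kappa_\rho,\kappa_\theta>0$ everywhere, and $(\kappa,\nu)=(1,\lambda)$ has a solution. Steps 2 and 3 are unchanged, and \eqref{parts} gives (R2) on the circle $|z|=\rho$.
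\end{proof}

\subsection{The exact threshold}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Lemma \ref{necessary}. For sufficiency, we claim that there is a $k_0$ such that
\begin{equation}\label{claim}
D_\alpha(n,k)\ne0\qquad\text{for all }k\ge k_0,\ n\ge0,\ \alpha>\alpha_k.
\end{equation}
Otherwise there is a sequence of zeros with $k\to\infty$. Here $n\ge2$, since $D_\alpha(0,k)=1$ and $D_\alpha(1,k)=e_\alpha(k)$. By Proposition \ref{small} (1), we may assume that $k/\alpha\to t\in[0,t_0]$ and $n/k\to\lambda\in[0,\infty]$.

The case $\lambda=0$ is excluded by Proposition \ref{small} (2). In the other cases we use the first formula in \eqref{hankel}. If $\lambda=\infty$, the rescaled weights tend to a regular pair by Lemmas \ref{large} and \ref{cubic}. If $0<\lambda<\infty$ and $t>0$, then $w'/(kw)\to(g(z)-\lambda t-t)/(tz)$. If $0<\lambda<\infty$ and $t=0$, the substitution $z=k\zeta/\alpha$ gives the limit $(\zeta-\lambda-1)/\zeta$. Both limits are regular for a suitable contour by Proposition \ref{middle}. In each case Lemma \ref{RH} (2) gives a contradiction, which proves \eqref{claim}.

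By \eqref{leading} and continuity in $\alpha$, the determinants in \eqref{claim} are positive. By Theorem \ref{size}, there is a $C_0$ such that $D_\alpha(n,k)>0$ for all $k<k_0$, $n\ge0$, and $\alpha\ge C_0$. Since $\alpha_r\to\infty$, we can choose $C\ge C_0$ with $\alpha_r\ge C_0$ for $r\ge C$.

Now let $\max\{\alpha,r\}\ge C$ and $\alpha>\alpha_r$. Then $\alpha\ge C_0$, and $\alpha>\alpha_k$ for all $k\le r$ by Theorem \ref{perron}. So $D_\alpha(n,k)>0$ for all $n\ge0$ and $k\le r$. By Lemma \ref{fekete}, every $\Delta_\alpha(m_1,\dots,m_k)$ with $k\le r$ is positive, and hence $p_\alpha$ is $PF_r$. The case $\alpha=\alpha_r$ follows by continuity.
\end{proof}

\section{Proofs of the corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{cube}]
For real $m\ge\ell+1$, write $M:=m-\frac\alpha{24}$, $x_m=e^{-s}$, and $s_1:=\pi\sqrt{\alpha/(6M)}$. The hypotheses give $s_1\to0$ and $\alpha s_1\ll_\varepsilon1$. By \eqref{modular}, the equation $\alpha g(x_m)=m$ yields
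\[
\frac1s=\frac1{s_1}+\frac3{2\pi^2}+O(s_1),\qquad S_m\sim\frac{\pi^2\alpha}{3s_1^3}=\frac{M^{3/2}}{\pi}\left(\frac{24}\alpha\right)^{1/2}.
\]
It follows that
\[
\alpha f(x_m)+ms=\frac{\pi^2\alpha}{3s_1}+\frac\alpha2\log\frac{s_1}{2\pi}-\frac{3\alpha s_1}{8\pi^2}+O\left(\alpha s_1^2\right).
\]
For integers $m$, formula \eqref{saddle} with $k=1$ now gives
\[
p_\alpha(m)\sim\frac1{\sqrt2}\left(\frac\alpha{24}\right)^{\frac{\alpha+1}4}M^{-\frac{\alpha+3}4}\exp\left(\pi\sqrt{\frac{2\alpha M}3}-\frac{\sqrt6\,\alpha^{3/2}}{16\pi\sqrt M}\right).
\]
Replacing $M$ by $M-1$ changes this by a factor $1+o(1)$. Integrating $dx_m/dm=x_m/S_m$ gives
\[
x_n-x_{\ell+1}\sim2\pi\left(\frac\alpha{24}\right)^{1/2}\left(\frac1{\sqrt L}-\frac1{\sqrt N}\right).
\]
The asymptotic formula follows from Theorem \ref{size} with $r=2$. Its exponential factor is close to $1$ if $L/\alpha^3$ is large, and is less than $\frac1{16}$ if $L/\alpha^3$ is small. This gives the two claims about \eqref{BKRT}.
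\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
By Theorem \ref{main}, Theorem \ref{perron}, and Lemma \ref{necessary}, both integers in the statement equal the unique $r$ with $\alpha_r\le\alpha<\alpha_{r+1}$. We have $\Theta(\alpha,r)\ge\Theta(\alpha_r,r)$ and $\Theta(\alpha,r+1)<\Theta(\alpha_{r+1},r+1)$. The left-hand sides differ by $o(1)$, so $\Theta(\alpha,r)\to\aA$ by Proposition \ref{small} (1).
\end{proof}

\section{Concluding remarks}\label{conclusion}

Several questions remain.
\begin{enumerate}
\item We conjecture that $p_\alpha$ is $PF_r$ for all $r\ge2$ and all $\alpha\ge\alpha_r$. For $r=2$ this is the log-concavity predicted by Heim and Neuhauser. By Theorems \ref{size} and \ref{main} and Lemma \ref{fekete}, it remains to check the signs of finitely many polynomials $D_\alpha(n,k)$ on bounded intervals. Carrying this out would require an explicit form of Lemma \ref{RH}.
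\item For $\alpha<\alpha_r$, find the least $n_0$ such that $D_\alpha(n,r)>0$ for all $n\ge n_0$, uniformly in $\alpha$ and $r$.
\item The divisor function enters the proof mainly through Lemmas \ref{disc}, \ref{kappa}, and \ref{far}. For which other infinite products is the threshold for total positivity determined by a single coefficient of the reciprocal?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{A} A. I. Aptekarev, \emph{Sharp constants for rational approximations of analytic functions}, Sb. Math. \textbf{193} (2002), 1--72.
\bibitem{BBR} K. Banerjee, K. Bringmann, and L. Rolen, \emph{The Jensen--P\'olya program and inequalities for arithmetic sequences}, arXiv:2609.14295.
\bibitem{BBDY} A. Barhoumi, P. Bleher, A. Dea\~no, and M. Yattselev, \emph{On Airy solutions of $P_{\rm II}$ and complex cubic ensemble of random matrices, I}, arXiv:2310.14898.
\bibitem{BDY} P. Bleher, A. Dea\~no, and M. Yattselev, \emph{Topological expansion in the complex cubic log-gas model: one-cut case}, J. Stat. Phys. \textbf{166} (2017), 784--827.
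\bibitem{BKPR} K. Bringmann, B. Kane, A. Pahari, and L. Rolen, \emph{Strict log-concavity of $k$-coloured partitions}, arXiv:2510.07769.
\bibitem{BKRT} K. Bringmann, B. Kane, L. Rolen, and Z. Tripp, \emph{Fractional partitions and conjectures of Chern--Fu--Tang and Heim--Neuhauser}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 615--634.
\bibitem{BR} V. S. Buyarov and E. A. Rakhmanov, \emph{Families of equilibrium measures in an external field on the real axis}, Sb. Math. \textbf{190} (1999), 791--802.
\bibitem{CFT} S. Chern, S. Fu, and D. Tang, \emph{Some inequalities for $k$-colored partition functions}, Ramanujan J. \textbf{46} (2018), 713--725.
\bibitem{D} P. Deift, \emph{Orthogonal polynomials and random matrices: a Riemann--Hilbert approach}, Courant Lecture Notes 3, 1999.
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. McLaughlin, S. Venakides, and X. Zhou, \emph{Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory}, Comm. Pure Appl. Math. \textbf{52} (1999), 1335--1425.
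\bibitem{DP} S. DeSalvo and I. Pak, \emph{Log-concavity of the partition function}, Ramanujan J. \textbf{38} (2015), 61--73.
\bibitem{FIK} A. Fokas, A. Its, and A. Kitaev, \emph{The isomonodromy approach to matrix models in 2D quantum gravity}, Comm. Math. Phys. \textbf{147} (1992), 395--430.
\bibitem{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. \textbf{17} (1918), 75--115.
\bibitem{HN1} B. Heim and M. Neuhauser, \emph{Polynomization of the Chern--Fu--Tang conjecture}, Res. Number Theory \textbf{7} (2021), Paper No. 26.
\bibitem{HN2} B. Heim and M. Neuhauser, \emph{Estimate for the largest zeros of the D'Arcais polynomials}, Res. Math. Sci. \textbf{11} (2024).
\bibitem{HN3} B. Heim and M. Neuhauser, \emph{Dominant zeros of Nekrasov--Okounkov polynomials}, with an appendix by K. Ono, arXiv:2606.15394.
\bibitem{JW} D. X. Q. Jia and L. X. W. Wang, \emph{Determinantal inequalities for the partition function}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 1451--1466.
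\bibitem{K} S. Karlin, \emph{Total positivity}, Vol. I, Stanford University Press, 1968.
\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{N} J.-L. Nicolas, \emph{Sur les entiers $N$ pour lesquels il y a beaucoup de groupes ab\'eliens d'ordre $N$}, Ann. Inst. Fourier \textbf{28} (1978), 1--16.
\end{thebibliography}

\end{document}
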